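\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Power of the dispersive waves emitted by dark solitons in optical fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the amplitude of the dispersive wave emitted by a dark soliton, for any grayness and for polynomial dispersion of any order. The formula is asymptotically exact when the soliton spectrum is narrow compared with the detuning of the dispersive wave, and it is proved from the propagation equation with an error bound. It involves one constant, which depends only on the shape of the dispersion curve and never vanishes. For third-order dispersion, the emitted power is about 70 times the first-order estimate. The result extends to trains of well separated solitons, in which a soliton running ahead of the background radiates more than its lagging counterpart by an explicit factor.
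\end{abstract}

\maketitle

Higher-order dispersion allows a fiber soliton to transfer energy to a phase-matched dispersive wave (DW) \cite{Wai1986,Akhmediev1995}, a process that shapes the spectra of supercontinuum sources \cite{Skryabin2010}. The DW frequency follows from an algebraic equation. Its amplitude is harder to obtain, because it is exponentially small and all orders of perturbation theory contribute to it. For bright solitons it has been calculated by formal asymptotic methods, in the complex time plane \cite{Wai1990,Grimshaw1995,Moston2022} or in the frequency domain \cite{Akylas1995,Calvo1997}. Recent simulations show that first-order theory underestimates their emission rate by factors of 29 to 45 \cite{Oguz2026}. Rigorous results on exponentially small radiation exist for other equations, see for instance \cite{Gomide2021}, and the nonvanishing of the leading constant is usually a separate difficulty.

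For dark solitons, the emission caused by third-order dispersion was predicted and estimated perturbatively in \cite{Karpman1993,Afanasjev1996}, and its role in continuum generation was studied in \cite{Milian2009}. Marest \emph{et al.} observed it in a soliton train and assigned each DW to one soliton through a phase-matching relation \cite{Marest2016}. They later showed, with isolated solitons, that the DW frequency and amplitude depend strongly on grayness \cite{Marest2018}. To our knowledge, no asymptotically exact amplitude has been established for dark solitons, even with third-order dispersion alone.

In this work, we obtain this amplitude for a dispersion curve of arbitrary order. We prove that a suitably prepared dark soliton emits a wave train of that amplitude, and that the contributions of the different orders can never cancel. The idea of describing the spectral tail by a Volterra equation is due to Akylas and Yang \cite{Akylas1995}, and it was applied to bright solitons with third-order dispersion in \cite{Calvo1997}. We carry it over to a finite background and a general fiber, and justify it for the evolution problem. Finally, we evaluate the result for third-order dispersion and extend it to trains.

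We use the model from which the phase-matching relation of \cite{Marest2016} was derived,
\begin{equation}
i\partial_zA+D(i\partial_t)A+\gamma|A|^2A=0,\qquad D(\delta)=\sum_{n\ge2}\frac{\beta_n}{n!}\delta^n ,
\label{NLS}
\end{equation}
with $\beta_2,\gamma>0$ and a finite sum. We assume that $D$ has nonzero real roots, that they are simple, and that one of them, $\delta_0$, is strictly closer to the pump than the others. Reversing $t$ if necessary, we take $\delta_0<0$. For a background power $P$ we set
\[
T_0=\sqrt{\frac{\beta_2}{\gamma P}},\qquad \epsilon=\frac1{|\delta_0|T_0},\qquad q(p)=\frac{2D(|\delta_0|p)}{\beta_2\delta_0^2p^2}.
\]
The polynomial $q$ describes the shape of the dispersion curve. It is positive on $(-1,1]$, with $q(0)=1$, $q(-1)=0$ and $q'(-1)>0$. In a given fiber, $\epsilon\to0$ is the limit of low power.

We first consider a single soliton of grayness angle $|\phi|<\pi/2$, and define
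\[
\alpha=\sin\phi,\quad B=\cos\phi,\quad \eta=\epsilon q'(0),\quad \kappa=B(1-3\eta\alpha),\quad v=\alpha+\eta B^2 .
\]
Measuring $t$ in units of $T_0$ and $z$ in units of $1/\gamma P$, and writing $A=\sqrt P\,e^{iz}u(z,x)$ with $x=t-vz$, we obtain
\begin{equation}
i\partial_zu+S(i\partial_x)u+N(u)=0,\qquad S(\delta)=\tfrac12\delta^2q(\epsilon\delta)-v\delta+1,\qquad N(u)=(|u|^2-2)u .
\label{model}
\end{equation}
The equation $S=0$ is the phase-matching relation of \cite{Marest2016}. Its root $-\Omega$ near $-1/\epsilon$ and the corresponding walk-off rate are
\begin{equation}
\Omega=\frac1\epsilon+\frac{2\alpha}{q'(-1)}+O(\epsilon),\qquad \Gamma=S'(-\Omega)=\frac{q'(-1)}{2\epsilon}+O(1).
\label{Omega}
\end{equation}
Unless stated otherwise, constants $C,c>0$ and $O$ symbols depend only on $q$ and $\phi$, and $\epsilon$ is sufficiently small. Spectra are defined by $\hat f(\delta)=(2\pi)^{-1}\int fe^{i\delta x}dx$.

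The dispersion curve enters the emission through the equation
\begin{equation}
q(p)W(p)=\mathcal F[W](p),\qquad \mathcal F[W](p)=2\iint W(ps_1)W(ps_2)W(-ps_3)\,ds_1ds_2,\qquad |p|\le1,
\label{Volterra}
\end{equation}
where the integral runs over the simplex $s_j\ge0$, $s_1+s_2+s_3=1$. Let $W_1(p)=1-\frac32q'(0)p$. We will show that Eq.~(\ref{Volterra}) has exactly one solution with $q(W-W_1)=O(p^2)$ on $[-1,1]$, and that $K=\mathcal F[W](-1)$ is finite and strictly positive. The DW amplitude is then
\begin{equation}
a=\pi K\,\frac{\Omega^2}{\Gamma}\exp\Big(-\frac{\pi\Omega}{2\kappa}\Big).
\label{amp}
\end{equation}

Our main result is the following. \emph{There is a profile $\Psi(x)$ which tends exponentially to constants of unit modulus, differs uniformly by $O(\epsilon^2)$ from
\begin{equation}
\Psi_1=\alpha+iB\tanh\kappa x+\tfrac32\eta\kappa^2\,\mathrm{sech}^2\kappa x ,
\label{Psi1}
\end{equation}
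and satisfies $|\hat\Psi(\delta)|\le Ca$ for $|\delta+\Omega|\le1$, such that the solution of Eq.~(\ref{model}) with $u(0,x)=\Psi(x)$ obeys
\begin{equation}
\|u-\Psi-w_{\rm DW}\|_{L^2}\le Ce^{Cz}a,\qquad w_{\rm DW}=-ia\,e^{i\Omega x}\,\mathbf 1_{0<x<\Gamma z},
\label{main}
\end{equation}
for $0\le z\le\ln(1/\epsilon)$.}

The wave train $w_{\rm DW}$ has norm $a\sqrt{\Gamma z}$, so the relative error is $O(\epsilon^{1/2})$ at any fixed $z>0$. Its spectral peak has height $a\Gamma z/2\pi\gg a$, and the bound on $\hat\Psi$ shows that this peak is absent from the input. In physical units, with $\delta_r=-\Omega/T_0$ the DW detuning, $T_s=T_0/\kappa$ the soliton duration and $V_s$ its velocity in the pump frame, the DW power is
\begin{equation}
P_{\rm DW}=Pa^2=\frac{\pi^2K^2\beta_2^3\,\delta_r^4}{\gamma\,[D'(\delta_r)-1/V_s]^2}\,e^{-\pi|\delta_r|T_s}.
\label{power}
\end{equation}
The proof has four steps. We construct $\Psi$ as an exact soliton of an equation from which the resonances have been filtered out. We then bound its spectral tail, evaluate this tail, and restore the resonances.

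The first step starts from the residual $R=S\Psi_1+N(\Psi_1)$. With $T=\tanh\kappa x$, $\sigma=1-T^2$ and $\mu=\frac32\eta\kappa^2$, substitution gives
\begin{align*}
R={}&i\sigma T\,[B(\kappa^2-B^2+2\alpha\mu)+2v\mu\kappa]+\sigma\,[vB\kappa-\alpha B^2+2\mu(\alpha^2-\kappa^2)+2\eta B\kappa^3]\\
&+\sigma^2[\mu(3\kappa^2-B^2)-3\eta B\kappa^3]+O(\epsilon^2).
\end{align*}
Each bracket vanishes to first order in $\epsilon$. Hence $R$ is a polynomial in $T$ with $O(\epsilon^2)$ coefficients, and it vanishes at $T=\pm1$.

Let $\omega_j$ be the real roots of $S$. They are simple, and $|\omega_j|\ge\Omega$. We introduce the entire functions
\[
\Pi(\delta)=Z\prod_j\big[1-e^{-(\delta-\omega_j)^2}\big]\int_{-\Omega}^{\Omega}e^{-(\delta-y)^2}dy,\qquad G=\Pi/S,
\]
with $Z$ chosen so that $\Pi(0)=1$, and we look for a solution of
\begin{equation}
\Psi+G(i\partial_x)N(\Psi)=0 .
\label{filtered}
\end{equation}
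We work in the strip $|\mathrm{Im}\,\delta|\le2\nu$, with $\nu=B/4$. In all bounds $|\delta|$ stands for $|\mathrm{Re}\,\delta|$, and
\[
\langle\delta\rangle=1+|\delta|,\qquad d_\pm=\max\{0,\pm(|\delta|-\Omega)\},\qquad g(\delta)=\Omega/(1+d_-).
\]
Two roots of $S$ lie within $O(\epsilon)$ of those of $S_0=\delta^2/2-\alpha\delta+1$, which are outside the strip. The others, divided by $\Omega$, tend to the roots of $q$. Factorizing $S$ gives
\begin{equation}
S=S_0\,q(\delta/\Omega)\,[1+O(\epsilon)]\quad\text{for }|\delta|\le\Omega,
\label{factor}
\end{equation}
and, since $\Pi$ cancels the real roots, we have in the whole strip
\begin{equation}
|1-\Pi|\le Ce^{-d_-^2},\qquad |G|\le Cg\langle\delta\rangle^{-2}e^{-d_+^2/2},\qquad |S_0G-1|\le C\epsilon\langle\delta\rangle^2 .
\label{G}
\end{equation}

Let $\mathcal H^j$ be the real space of functions with $f(-x)=f^*(x)$ and with $f\cosh2\nu x$ in the Sobolev space $H^j$. Their spectra are real on the real axis. By Plancherel's theorem, a multiplier that is analytic in the strip and real on the axis acts on $\mathcal H^j$ with norm at most $C$ times its supremum. We write $\Psi=\sin(\phi+\theta)+i\cos(\phi+\theta)\tanh Bx+f$ and consider
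\[
\Phi_\epsilon(\theta,f)=S_0\Psi+S_0G\,N(\Psi),\qquad \Phi_0(\theta,f)=S_0\Psi+N(\Psi),
\]
as maps from $\mathbb R\times\mathcal H^2$ to $\mathcal H^0$. Their difference is the multiplier $(S_0G-1)/\delta$, which is analytic and $O(\epsilon\langle\delta\rangle)$, applied to $i\partial_xN(\Psi)\in\mathcal H^1$. This difference and its derivative are therefore $O(\epsilon)$ on bounded sets.

The map $\Phi_0$ vanishes at the usual dark soliton $\Psi_0=\alpha+iB\tanh Bx$, and its derivative there is invertible. Indeed, inverting it amounts to solving a real fourth-order linear system on $x>0$, for a perturbation $F$ with $\mathrm{Im}\,F(0)=\mathrm{Re}\,F'(0)=0$. The coefficients converge exponentially, and the homogeneous solutions behave at infinity as $e^{-2Bx}$, $1$, $x$ and $e^{2Bx}$. Since $0<2\nu<2B$, variation of constants gives a particular solution in the weighted space on the half-line. The admissible homogeneous solutions are the bounded ones, spanned by $\Psi_0'$ and $i\Psi_0$. Their boundary data, $(B^2,0)$ and $(\alpha,-B^2)$, are independent, so the two conditions can be met in exactly one way.

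The profile $\Psi_1$ corresponds to $\theta=0$ and $f=O(\epsilon)$, and there $\Phi_\epsilon=S_0GR+S_0(1-\Pi)\Psi_1=O(\epsilon^2)$. The inverse function theorem thus gives a solution of Eq.~(\ref{filtered}) within $O(\epsilon^2)$ of it. From now on we replace $\phi$ by $\phi+\theta$ in the first two coefficients of Eq.~(\ref{Psi1}), keeping $\kappa$ and $v$ fixed. This preserves the stated properties of $R$. With $Q(f)=N(\Psi_1+f)-N(\Psi_1)$, we have
\begin{equation}
\Psi=\Psi_1+f,\qquad \|f\|_{\mathcal H^2}\le C\epsilon^2,\qquad f=-(1-\Pi)\Psi_1-G\,[R+Q(f)] .
\label{f}
\end{equation}

The spectra of $\Psi_1$ and $R$ are explicit. With $b=\pi/2\kappa$, the spectrum of $\tau=i\kappa T$ is the principal value of $E(\delta)=-1/(2\sinh b\delta)$. Apart from a Dirac mass at the origin, $\hat\Psi_1=E\,[W_1(\epsilon\delta)+O(\epsilon)]$. A term of order $\epsilon^m$ in $S\Psi_1$ or $N(\Psi_1)$ has degree at most $m+3$ in $\tau$. The terms of maximal degree are found from two facts: $(i\partial_x)^j\tau=(-1)^jj!\,\tau^{j+1}+\text{lower powers}$, and the mean of $s_1^is_2^js_3^k$ over the simplex is $2\,i!j!k!/(i+j+k+2)!$. This gives
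\begin{equation}
\hat R=E(\delta)\Big\{\tfrac12\delta^2\big(qW_1-\mathcal F[W_1]\big)(\epsilon\delta)+\sum_{j\ge1}O\big(\epsilon^{\max(2,j-1)}\big)\delta^j\Big\},
\label{R}
\end{equation}
where the sum is finite and $qW_1-\mathcal F[W_1]=O(p^2)$.

The second step is to bound the tail of $\hat f$. For real $\delta$, let $[\hat f](\delta)=\sup_{|s|\le\nu}|\hat f(\delta+is)|$, which is at most $C\|f\|_{\mathcal H^0}$. We claim that
\begin{equation}
[\hat f]\le Y\rho,\qquad \rho=\epsilon^2\langle\delta\rangle^2g\,e^{-b|\delta|+\psi},\qquad \psi(\delta)=M\epsilon\max\{0,|\delta|-\lambda\},\qquad \lambda=p_0\Omega .
\label{tail}
\end{equation}
An auxiliary constant $L\ge1$ and the constants $Y$, $p_0\le1/8$ and $M$ will be fixed in this order. We then take $\epsilon$ small, so that in particular $M\epsilon\le b/4$. Within this step, $C$ is independent of all four.

With $\chi=e^{-\delta^2/L^2}$, consider the map
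\[
F\mapsto\chi f-(1-\chi)\big\{(1-\Pi)\Psi_1+G\,[R+Q(F)]\big\},
\]
which has $f$ as a fixed point. We have $|1-\chi|\le\min\{1+C/L,\,C\langle\delta\rangle^2/L^2\}$, hence $|(1-\chi)G|\le C(L^{-2}+\epsilon)$. For large $L$ the map is a contraction on the unit ball of $\mathcal H^1$ centered at $f$, and the iterates of $F=0$ converge to $f$. It therefore suffices to show that it preserves the bound $[\hat F]\le Y\rho$. By Eqs.~(\ref{G})--(\ref{R}), the terms independent of $F$ are at most $C_L\rho$, where $C_L$ does not depend on $Y$, $p_0$ or $M$. We take $Y=4C_L$, and it remains to prove
\begin{equation}
[(1-\chi)G\hat Q(F)]\le\tfrac34Y\rho .
\label{goal}
\end{equation}

The pole of $E$ causes no difficulty. The functions $\tau\pm i\kappa$ have spectrum $E$ on the lines $\mathrm{Im}\,\delta=\pm\nu$, where $|E|\le Ce^{-b|\delta|}$. Convolving along one line or the other gives $[\widehat{TF}]\le[\hat F]+Ce^{-b|\cdot|}*[\hat F]$. Moreover, $\rho$ varies by a bounded factor over unit distances. Consequently $[\hat Q]$ is bounded by $C$ times a sum of triple convolutions of $Y\rho$ and $k=(1+\epsilon|\delta|)e^{-b|\delta|}$, each containing $\rho$ at least once. For $\delta_1+\delta_2+\delta_3=\delta$, let $X=\sum|\delta_j|-|\delta|\ge0$. Then
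\begin{equation}
\prod_je^{-b|\delta_j|+\psi(\delta_j)}\le e^{-b|\delta|+\psi(\delta)}e^{-bX/2},\qquad g(\delta_j)\le(1+X)\,g(\delta),
\label{excess}
\end{equation}
and the set $X\le X_0$ has area at most $C(|\delta|+X_0)^2$.

Suppose first that $|\delta|\le2\lambda$. By Eq.~(\ref{excess}), the quadratic and cubic terms of $\hat Q$ are at most $C(Y^2p_0^2+Y^3p_0^4)\langle\delta\rangle^2\rho$. The linear part is $2(|\Psi_1|^2-1)F+\Psi_1^2F^*$. At leading order, its two coefficients are $-2\kappa^2\sigma$ and $\kappa^2\sigma$ plus a linear function of $T$, and $\kappa^2\sigma$ has spectrum $-\delta E$. This part is thus bounded by the convolution of $Y\rho$ with
\[
\big(3|\delta|+C+C\epsilon\langle\delta\rangle^2+C\epsilon^2\langle\delta\rangle^3\big)e^{-b|\delta|}.
\]
For frequencies between $0$ and $\delta$, we use that $g$ and $\psi$ increase with $|\delta|$ and that $3\int_0^{|\delta|}(|\delta|-y)(1+y)^2dy\le\langle\delta\rangle^4/4$. The other frequencies are damped as in Eq.~(\ref{excess}) and contribute at most $CY\langle\delta\rangle\rho$. Altogether,
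\[
[\hat Q]\le Y\rho\,\langle\delta\rangle^2\big\{\tfrac14+C/\langle\delta\rangle+C(1+Y)^2p_0\big\}.
\]
In this range $|G|\le2\langle\delta\rangle^{-2}(1+C/\langle\delta\rangle+Cp_0)$ by Eq.~(\ref{factor}), and $|1-\chi|/\langle\delta\rangle\le C/L$. The left side of Eq.~(\ref{goal}) is therefore at most $Y\rho\{\frac12+C/L+C(1+Y)^2p_0\}$. This is enough if $L$ is large and $p_0$ is then chosen small.

Suppose now that $|\delta|>2\lambda$, and let $C'$ denote constants that may depend on $Y$ and $p_0$ but not on $M$. Let $\delta_1$ be the frequency of largest modulus and $r=|\delta_2|+|\delta_3|$. Since $\Omega-|\delta_1|\ge r-X-d_+$, we have
\begin{equation}
g(\delta_1)\le\frac{\Omega\,(1+X+d_+)}{1+r},\qquad g(\delta_{2}),\,g(\delta_3)\le C'(1+X+d_+).
\label{gbound}
\end{equation}
The second bound follows in the same way from $|\delta_1|\ge2\lambda/3$. In addition $\sum\min(|\delta_j|,\lambda)-\lambda\ge\min(r,\lambda)$, so the first inequality in Eq.~(\ref{excess}) holds with an extra factor $e^{-M\epsilon\min(r,\lambda)}$. The area element is $4r\,dr$, and $X\ge r-\Omega-d_+$. Integration gives
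\[
[\hat Q]\le C'(1+d_+)^{10}\,\Omega\Big(\frac1{M\epsilon}+\Omega e^{-M\epsilon\lambda}\Big)e^{-b|\delta|+\psi}.
\]
By Eq.~(\ref{G}), the left side of Eq.~(\ref{goal}) is at most $C'\rho/M$. A large $M$ completes the proof of Eq.~(\ref{tail}). With the four constants now fixed, the same estimates show that $h=\hat R+\hat Q(f)$ satisfies
\begin{equation}
[h]\le C\epsilon^2\langle\delta\rangle^4e^{-b|\delta|+bd_+/2}.
\label{h}
\end{equation}

The third step is to evaluate $h$ for real $\delta=p\Omega$ with $|p|\le1$. We define $H_\epsilon$ by
\[
h(\delta)=\tfrac12\,\mathrm{sgn}(\delta)\,\delta^2e^{-b|\delta|}H_\epsilon(p)\qquad\text{for }|\delta|\ge1,
\]
and by $H_\epsilon=0$ for $|\delta|<1$. We also set $W_\epsilon=W_1+H_\epsilon/q$. Equation~(\ref{h}) gives $|H_\epsilon|\le Cp^2$, and Eqs.~(\ref{factor})--(\ref{f}) give
\begin{equation}
\hat f=-\mathrm{sgn}(\delta)\,e^{-b|\delta|}\,\frac{H_\epsilon(p)+O\big(\epsilon^2\langle\delta\rangle+e^{-d_-^2}\big)}{q(p)} .
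\label{fhat}
\end{equation}
For $|\delta|\ge1$, Eq.~(\ref{R}) shows that $\hat R$ contributes $\mathcal F[W_1]-qW_1+O(\epsilon|p|)$ to $H_\epsilon$. In $\hat Q$ we make three replacements, whose errors we express as contributions to $H_\epsilon$.

(i) We replace $\hat\Psi_1$ by $-\mathrm{sgn}(\delta)e^{-b|\delta|}W_1(\delta/\Omega)$ and drop the term $-2\hat f$. One part of the change in $\hat\Psi_1$ is $O(\epsilon k)$ and causes an error $O(\epsilon p^2)$. The rest consists of a Dirac mass, a principal value supported in $|\delta|\le1$, and a function that is $O(e^{-2b|\delta|})$. We convolve these with a factor $\hat f$ first. By Cauchy's estimate in the strip, the result is again $O(\rho)$, so at most one integration over a long interval remains.

(ii) We restrict the triple convolutions to frequencies having the sign of $\delta$. A frequency of the opposite sign has modulus at most $X/2$ and is confined by the factor $e^{-bX/2}$. Again only one long integration remains. By Eqs.~(\ref{excess}) and (\ref{gbound}), the terms of this kind in (i) and (ii) are $O(\epsilon^2|\delta|^3e^{-b|\delta|})$, with an extra factor $\ln\Omega$ when $|p|>1/2$. Their error is $O(\epsilon|p|)$ up to the same factor.

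(iii) We drop the remainder in Eq.~(\ref{fhat}). On the simplex, the product of the factors $1/q$ is at most $C/(1-\max s_j)$, and
\begin{equation}
\int_0^{1-s_1}\frac{ds_2}{1-\max s_j}\le1+2|\ln s_1| .
\label{marginal}
\end{equation}
The first remainder therefore gives $O(\epsilon|p|)$. The Gaussian one gives $O(\epsilon)$ for $|p|>1/2$ and $O(e^{-\Omega^2/4})$ otherwise.

What is left of $\hat Q$ contributes exactly $\mathcal F[W_\epsilon]-\mathcal F[W_1]$. Here we have used that complex conjugation of a field with real spectrum amounts to $\delta\to-\delta$. Adding the two contributions, we find
\begin{equation}
\big|qW_\epsilon-\mathcal F[W_\epsilon]\big|\le C\epsilon^{1/2}|p|^{3/2},\qquad|p|\le1,
\label{approx}
\end{equation}
where $qW_\epsilon$ means $qW_1+H_\epsilon$. This also holds for $|p|<1/\Omega$, where $W_\epsilon=W_1$ and the left side is $O(p^2)$.

To pass to the limit, consider two functions $W_1+H/q$ and $W_1+\tilde H/q$, with $H,\tilde H=O(p^2)$, which satisfy Eq.~(\ref{Volterra}) up to errors $\zeta|p|^{3/2}$. Let $\Delta(p)=\max_\pm|H-\tilde H|(\pm p)$. For $0<p\le p_1$ with $p_1$ small,
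\[
\Delta(p)\le2\zeta p^{3/2}+6(1+Cp_1)\int_0^1(1-s)\Delta(ps)\,ds .
\]
Since $6\int_0^1(1-s)s^{3/2}ds=24/35<1$, it follows that $\Delta\le C\zeta p^{3/2}$ there. For $p_1<p\le1$, Eq.~(\ref{marginal}) gives $\Delta(p)\le2\zeta+C\int_0^p(1+|\ln y|)\Delta(y)\,dy$, and Gronwall's inequality yields $\Delta\le C\zeta$. Hence $H_\epsilon$ converges uniformly, with error $O(\epsilon^{1/2})$. By dominated convergence the limit gives a solution $W$ of Eq.~(\ref{Volterra}), and taking $\zeta=0$ shows that this solution is unique. In particular $K$ is finite and depends on $q$ alone.

The solution is real, continuous on $(-1,1)$, and positive near $0$. If it is positive on $(-p,p)$ with $p<1$, then $\mathcal F[W](\pm p)$ is a mean of positive numbers and $q(\pm p)>0$, so $W(\pm p)>0$. Thus $W$ has no zero in $(-1,1)$, and $K=\mathcal F[W](-1)>0$. We conclude that $a$ is of order $\Omega e^{-b\Omega}$ and that
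\begin{equation}
h(-\Omega)=-\frac{\Gamma a}{2\pi}\,\big[1+O(\epsilon^{1/2})\big].
\label{source}
\end{equation}
The bound $|\hat\Psi|\le Ca$ near $-\Omega$ now follows from Eq.~(\ref{tail}).

The last step is to propagate $\Psi$ with the unfiltered Eq.~(\ref{model}). The field $w=u-\Psi$ satisfies
\begin{equation}
i\partial_zw+Sw+J+N(\Psi+w)-N(\Psi)=0,\qquad w(0)=0,
\label{w}
\end{equation}
where $J=(1-\Pi)N(\Psi)$, so that $\hat J=(1-\Pi)(h-S\hat\Psi_1)$. We have $\hat J(-\Omega)=h(-\Omega)$ and, by Eqs.~(\ref{G}) and (\ref{h}),
\begin{equation}
[\hat J]\le C\Omega a\,e^{-b\left||\delta|-\Omega\right|/4}.
\label{J}
\end{equation}
The group $e^{iSz}$ is unitary on $H^1$ and the nonlinearity is locally Lipschitz there. The solution therefore exists up to $z=\ln(1/\epsilon)$, with $\|w\|_{H^1}\le Ce^{Cz}\Omega^2a$. Since $a$ is exponentially small, the terms nonlinear in $w$ have norm less than $a$. Below, norms are taken in $L^2$.

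The response to $J$ alone is $\hat w_0=\hat J\,(e^{iSz}-1)/S$. With $\xi=\delta+\Omega$, we compare it with $\hat w_{\rm DW}=-a(e^{i\Gamma\xi z}-1)/2\pi\xi$. For $|\xi|\le1$ we have $S=\Gamma\xi+O(\xi^2)$, and Cauchy's estimate gives $\hat J=h(-\Omega)+O(\Omega a|\xi|)$. Equation~(\ref{source}) then yields
\[
|\hat w_0-\hat w_{\rm DW}|\le Ca(1+z)+C\epsilon^{1/2}a\min\{\Gamma z,1/|\xi|\}.
\]
On $|\xi|>1$, the norm of $\hat w_{\rm DW}$ is $O(a)$, and that of $\hat w_0$ is at most $Ca(1+z)$. To see the latter, we combine Eq.~(\ref{J}) with $|S|\ge c\Omega$ within a distance $c\Omega$ of $\pm\Omega$, and with $|e^{iSz}-1|\le|S|z$ elsewhere. Hence $\|w_0-w_{\rm DW}\|\le Ca(1+z)$.

It remains to control the terms $2(|\Psi|^2-1)w+\Psi^2w^*$ in Duhamel's formula, where we write $w=w_{\rm DW}+\tilde w$. The functions $|\Psi|^2-1$ and $\Psi^2-\Psi(+\infty)^2$ decay exponentially on $x>0$, so their products with $w_{\rm DW}$ or $w_{\rm DW}^*$ have norm $O(a)$. This leaves a constant multiple of $w_{\rm DW}^*$. The part of its spectrum outside $|\delta-\Omega|\le1$ has norm $O(a)$. Inside this interval $S\ge c\Omega^2$, because $q(1)>0$, while the $z$ derivative of the spectrum is $O(a\Gamma)$. An integration by parts in $z$ bounds this contribution by $C\epsilon az$. We arrive at
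\[
\|\tilde w(z)\|\le Ca(1+z)+C\int_0^z\|\tilde w(z')\|\,dz',
\]
and Gronwall's inequality proves Eq.~(\ref{main}).

We now evaluate $K$ for third-order dispersion, for which $q=1+p$ and $\epsilon=\beta_3/(3\beta_2T_0)$. Inserting $W=\sum e_n(-p)^n/n!$ with $e_0=1$ in Eq.~(\ref{Volterra}) gives
\begin{equation}
\frac{e_n}{n!}-\frac{e_{n-1}}{(n-1)!}=\frac{2}{(n+2)!}\sum_{i+j+k=n}(-1)^ke_ie_je_k .
\label{rec}
\end{equation}
The first coefficients are $e_1=3/2$, $e_2=21/4$, $e_3=151/8$ and $e_4=1529/16$. For $n=5,\dots,12$, the values of $e_n/n!$ are $4.347$, $4.909$, $5.143$, $5.526$, $5.679$, $5.953$, $6.059$ and $6.264$. The terms containing $e_n$ on the right are removed by setting
\[
K_n=\frac{e_n}{n!\,\Lambda_n},\qquad\Lambda_n=\prod_{j>n}\Big[1-\frac{4+2(-1)^j}{(j+1)(j+2)}\Big].
\]
For even $n$ the product equals $(n+1)^2/[(n+2)(n+4)]$, so that $K_8=8.186$, $K_{10}=8.265$ and $K_{12}=8.303$. Equation~(\ref{rec}) becomes $K_n-K_{n-1}=2r_n/[(n+2)!\,\Lambda_{n-1}]$, where $r_n$ is the sum restricted to $i,j,k<n$.

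Let $n\ge13$, and assume that $0<K_j\le9$ for $12\le j<n$. Together with the listed values, this gives $0<e_j\le9\Lambda_{n-1}j!$ and $e_j\le(j+1)!$ for all $j<n$. The terms of $r_n$ containing $e_{n-1}$ sum to $\pm3e_{n-1}$, and those containing $e_{n-2}$ to $(\frac{33}2\pm\frac{51}4)e_{n-2}$. In the other terms the largest index is $n-m$ with $3\le m\le2n/3$, and it can occupy three positions. We have
\begin{gather*}
\sum_{i+j=m}e_ie_j\le\Big[2+\frac4{m+1}+\frac{6(m-3)}{m(m+1)}\Big](m+1)!\le3.1\,(m+1)!,\\
\sum_{3\le m\le2n/3}(n-m)!\,(m+1)!\le24(n-3)!+120\Big(\frac{2n}3-3\Big)(n-4)!\le104\,(n-3)! .
\end{gather*}
It follows that
\[
|K_n-K_{n-1}|\le18\,\frac{3(n-1)!+30(n-2)!+968(n-3)!}{(n+2)!}.
\]
The sum of the right side over $n\ge13$ is $18(3/364+30/6552+968/96096)<0.42$, which closes the induction. The series for $(1+p)W$ has coefficients $O(n^{-2})$, so it converges absolutely on $[-1,1]$, and its value at $p=-1$ is $\lim K_n$. By uniqueness this limit is $K$, and
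\begin{equation}
7.8<K<8.8 .
\label{K}
\end{equation}

First-order theory, in which the undistorted soliton drives free linear waves, amounts to setting $W=1$ and $K=1$. For the same detuning and soliton duration, it therefore underestimates the limiting power by a factor $K^2$ between 60 and 78. A bright soliton leads formally to the same Eq.~(\ref{Volterra}), so for $q=1+p$ this constant is the counterpart of the one studied in \cite{Wai1990,Grimshaw1995,Calvo1997}. This allows an independent check, which is not part of the proof. In Table 2 of \cite{Oguz2026}, the ratio of the simulated to the first-order emission rate falls almost exponentially, from 45.0 to 29.0, as the third-order coefficient grows from 0.035 to 0.070. Extrapolating it to zero gives $45.0^2/29.0\approx70$, or $K\approx8.36$, in agreement with Eq.~(\ref{K}) and with the trend of $K_n$.

We finally turn to a train of solitons with grayness angles $\phi_1,\dots,\phi_n$, in any fiber satisfying our assumptions. Let $\Psi_j$ be their profiles and $x_j=t-t_j-v_jz$, with $t_{j+1}-t_j\ge C_0/\epsilon$. We choose phases with $e^{i\vartheta_j}\Psi_j(-\infty)=e^{i\vartheta_{j-1}}\Psi_{j-1}(+\infty)$ and set
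\[
U=e^{i\vartheta_1}\Psi_1(x_1)+\sum_{j\ge2}e^{i\vartheta_j}\big[\Psi_j(x_j)-\Psi_j(-\infty)\big],
\]
where subscripts now label the solitons. For $C_0$ large enough and $0\le z\le\ln(1/\epsilon)$, the solution with input $U|_{z=0}$ satisfies
\begin{equation}
\Big\|u-U-\sum_je^{i\vartheta_j}w_{{\rm DW},j}(z,x_j)\Big\|\le Ce^{Cz}\max_ja_j ,
\label{train}
\end{equation}
with constants depending on $q$ and the $\phi_j$. Indeed, the residual of $U$ is $\sum e^{i\vartheta_j}J_j(x_j)$ plus overlap terms. These are $O(e^{-cC_0/\epsilon})$ in $H^1$, hence smaller than every $a_j$. The responses to the $J_j$ add, and each is estimated as above in the frame of its own soliton. Up to localized terms, $U^2$ is constant between consecutive solitons. The argument for $w_{\rm DW}^*$ applies to each such piece, since it only requires an interval whose ends move at a rate $O(1/\epsilon)$. Gronwall's inequality then gives Eq.~(\ref{train}), which resolves every DW with $a_j\gg\epsilon^{1/2}\max_ia_i$.

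The relative strength of the DWs follows from inserting Eq.~(\ref{Omega}) in Eq.~(\ref{amp}):
\begin{equation}
a=\frac{2\pi K}{\epsilon\,q'(-1)}\exp\Big\{-\frac{\pi}{2\epsilon\cos\phi}-\pi\Big[\frac{3q'(0)}2+\frac1{q'(-1)}\Big]\tan\phi\Big\}\,[1+O(\epsilon)] .
\label{gray}
\end{equation}
The first term in the exponent favors dark solitons over shallow ones. The second is odd in $\phi$, and combines the change of soliton duration with the shift of the resonance. For third-order dispersion it equals $-\frac52\pi\tan\phi$. A soliton of angle $-|\phi|$, which runs ahead of the background, then emits $\exp(10\pi\tan|\phi|)$ times the power of the lagging soliton of angle $+|\phi|$. This ratio is already 23 for $\tan|\phi|=0.1$, and it requires no Raman scattering. The DWs observed in \cite{Marest2016} also came from the leading solitons. That comparison is only qualitative, because those solitons were closely spaced and propagated on a chirped background.

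\section*{Conclusion}

We have determined the power of the dispersive wave emitted by a dark soliton, Eq.~(\ref{power}), and proved it from the propagation equation with a relative error $O(\epsilon^{1/2})$. Its constant $K$ is independent of power and grayness, and it is positive for every dispersion curve satisfying our assumptions. Within this class of fibers, no choice of higher-order dispersion coefficients can cancel the leading-order emission.

The result concerns prepared solitons on a constant background, isolated or well separated, over distances up to a multiple of $\ln(1/\epsilon)$ nonlinear lengths. It does not cover Raman scattering, self-steepening, dense trains, or the transient shed by an unprepared input.

\end{document}
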